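\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\fF{\mathfrak{F}}
\newcommand\fG{\mathfrak{G}}
\newcommand\fH{\mathfrak{H}}
\newcommand\fK{\mathfrak{K}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fR{\mathfrak{R}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\fZ{\mathfrak{Z}}
\newcommand\sA{\mathscr{A}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sI{\mathscr{I}}
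\newcommand\sK{\mathscr{K}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sT{\mathscr{T}}
\newcommand\sV{\mathscr{V}}
\newcommand\rH{\mathrm{H}}
\newcommand\RG{\mathbf{R}\Gamma}
\newcommand\Sm{\mathrm{Sm}}
\newcommand\by{\times}
\newcommand\ten{\otimes}
\newcommand\pd{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\begin{abstract}
Pridham identified $n$-geometric Artin stacks with $n$-hypergroupoids in affine schemes. We treat the case $n=\infty$, for stacks of finite type over a field of characteristic zero and finite virtual cohomological dimension. His resolution theorem and his equivalence of $\infty$-categories both extend, provided that the homotopy groups are virtually unipotent in all large degrees. Over $\Cx$, this condition is exactly what the relative resolution theorem needs: every sequence of groups violating it occurs for a morphism with no simplicial presentation. Classifying stacks of algebraic $\infty$-groups have presentations without any such condition.
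\end{abstract}

\title{Presenting untruncated Artin stacks as simplicial schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

An Artin $n$-hypergroupoid is a simplicial affine scheme whose horn-filling maps are smooth surjections, and are isomorphisms above level $n$. Pridham proved that any $n$-representable morphism to the realisation of a simplicial affine scheme $Y$ is presented by a relative $n$-hypergroupoid over $Y$ \cite[Theorem 4.7]{Pri}. He deduced that the strongly quasi-compact $n$-geometric stacks of \cite{Sim,TV} form a localisation of the category of $n$-hypergroupoids \cite[Theorem 4.15]{Pri}.

Both sides of this comparison make sense for $n=\infty$, but the proof does not. An atlas chosen in level $r$ has to contain the degenerate simplices, and this is arranged in \cite{Pri} by refining every lower level. The process takes $2^n-1$ steps, and for $n=\infty$ it would refine level $0$ infinitely often. The later work on the comparison, such as \cite[Theorem 5.13]{EP} and the $k$-groupoids of \cite{BG}, also keeps the dimension finite. Zeng \cite{Zen} constructs a homotopy theory of unbounded groupoids in derived differential geometry, and leaves their comparison with stacks as a further problem.

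In this paper we determine when the resolution theorem survives at $n=\infty$. We work in finite type over a field of characteristic zero and finite virtual cohomological dimension, such as $\Cx$, $\mathbb{R}$, $\Q_p$ or a number field. A stack is \emph{$\infty$-geometric} if it satisfies the usual recursive definition, with no requirement that the recursion stop. Its homotopy groups at geometric points are then algebraic groups. We call it \emph{eventually unipotent} if, in all sufficiently large degrees, their identity components are unipotent. Every $n$-geometric stack has this property.

Theorem \ref{resolve} shows that an $\infty$-representable morphism $\fX\to|Y|$ with eventually unipotent fibres is presented by a relative Artin $\infty$-hypergroupoid, for any simplicial affine scheme $Y$. It follows that eventually unipotent $\infty$-geometric stacks are obtained from the corresponding Artin $\infty$-hypergroupoids by inverting smooth hypercovers (Theorem \ref{main}). Each level of the presentation is affine and of finite type, and the presentation has degeneracies.

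The hypothesis is optimal. Take any commutative complex algebraic groups $H_i$, infinitely many of which have a non-unipotent identity component. Theorem \ref{sharp} gives a morphism $\fX\to|Y|$ with fibre $\prod_iK(H_i,i)$ which has no presentation. Thus the unrestricted extension of \cite[Theorem 4.7]{Pri} to $n=\infty$ is false.

The base $Y$ in these examples is not a hypergroupoid. Over a point more is true: Theorem \ref{classifying} presents the classifying stack of every $\infty$-geometric group, whatever its homotopy groups. We do not know whether every $\infty$-geometric stack has a presentation over a point. Nor do we treat positive characteristic or derived stacks.

Our method is to stop refining the lower levels after finitely many steps, and to find instead an atlas passing through the degenerate simplices. This requires sections of smooth stacks to lift along henselian pairs (Theorem \ref{lift}). Such lifting is due to Elkik \cite{Elk} for affine schemes, and to Bouthier and \v{C}esnavi\v{c}ius \cite[Proposition 2.1.4]{BC} for $1$-stacks with quasi-affine diagonal. The affine \'etale neighbourhoods of \cite{AHHR} are a closely related result for $1$-stacks with affine stabilisers. In our setting there is no top homotopy group from which to start an induction. We show instead that the relevant homotopy sheaves are coherent modulo torsion, and dispose of the torsion with Gabber's theorem \cite{Gab}.

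Section \ref{stacks} develops the basic properties of $\infty$-geometric stacks, and Section \ref{hgpd} those of $\infty$-hypergroupoids. The lifting theorem occupies Section \ref{hensel}. Section \ref{comparison} contains the comparison theorems, and Section \ref{necessity} the counterexamples.

\subsection*{Notation and conventions}

Fix a field $k$ of characteristic zero, with a finite extension $k'$ of finite cohomological dimension. An \emph{affine} is an affine $k$-scheme of finite type. A \emph{stack} is a hypercomplete \'etale sheaf of spaces on the category of affines. Limits and colimits of stacks are homotopy limits and colimits, and cohomology is \'etale unless stated otherwise. For a simplicial object $X$, we write $M_KX$ for the matching object of a finite simplicial set $K$, put $M_rX=M_{\pd\Delta^r}X$, and write $|X|$ for the colimit in stacks.

A \emph{test ring} is a strictly henselian local $k$-algebra $R$. We let $\fX(R)$ be the colimit of the spaces $\fX(A)$ over finitely generated $A\to R$, and set $\fX(0)=*$. The functors $\fX\mapsto\fX(R)$ preserve colimits and finite limits, and jointly detect equivalences.

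If $T$ is an affine over $k'$, then the cohomological dimensions of the affine \'etale $T$-schemes have a common bound $d$. Hypercomplete sheaves on $T$ are therefore limits of their Postnikov towers; see \cite[\S\S2--3]{CM} and \cite[\S2, Theorem 1.37]{MV}. In particular, a section of a pointed sheaf $\sT$ is null once its image in $\tau_{\le d}\sT$ is null.

For a finitely generated algebra $A$, let $\Sm_A$ be the category of smooth affine $A$-schemes, with the \'etale topology. Each $A$-module $N$ gives a sheaf $\underline N\colon C\mapsto N\ten_AC$ on $\Sm_A$. We call a sheaf \emph{coherent} if it has this form with $N$ finitely generated.

\section{Untruncated geometric stacks}\label{stacks}

\subsection{Charts}

\begin{definition}\label{smoothdef}
A morphism of stacks $\fX\to\fY$ is \emph{smooth} if the map
\[
\fX(R)\to\fX(R/J)\by_{\fY(R/J)}\fY(R)
\]
is surjective on $\pi_0$ for all test rings $R$ and proper ideals $J$. It is \emph{surjective} if the same holds for $J=R$. A \emph{chart} is a smooth surjection from an affine.
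\end{definition}

For algebraic spaces of finite type this recovers the usual smooth morphisms and smooth surjections, and smoothness may be tested on ideals with $J^2=0$. Smooth morphisms are stable under composition and base change. Smoothness can be checked after base change along a surjection. If $g$ is surjective and $fg$ is smooth, then $f$ is smooth.

\begin{definition}\label{geomdef}
The \emph{$\infty$-geometric} stacks form the largest class with the following property: each member $\fX$ has a chart, and $U\by_{\fX}V$ is a member for all affines $U,V$ over $\fX$. A morphism is \emph{$\infty$-representable} if its pullback to every affine is $\infty$-geometric.
\end{definition}

To show that some stacks are $\infty$-geometric, it thus suffices to put them in one class with the stated property. This applies to affines, and to the strongly quasi-compact $n$-geometric Artin stacks of finite type.

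\begin{lemma}\label{closure}
Finite limits of $\infty$-geometric stacks are $\infty$-geometric. A stack over an affine $T$ is $\infty$-geometric if its pullback to an affine \'etale cover of $T$ is so.
\end{lemma}
\begin{proof}
Consider all fibre products $\fX\by_{\fZ}\fY$ of $\infty$-geometric stacks. If $U\to\fX$ and $V\to\fY$ are charts, then a chart of $U\by_{\fZ}V$ is a chart of $\fX\by_{\fZ}\fY$. For affines $U,V$ over $\fX\by_{\fZ}\fY$, we have
\[
U\by_{\fX\by_{\fZ}\fY}V\simeq(U\by_{\fX}V)\by_{U\by_{\fZ}V}(U\by_{\fY}V),
\]
which lies in the same class. The class of stacks in the second statement also has the property in Definition \ref{geomdef}, since fibre products commute with base change.
\end{proof}

\begin{lemma}\label{glue}
Let $B=B_1\by_{B_0}B_2$ for surjections $B_i\to B_0$ of finitely generated algebras. If $\fX$ is $\infty$-geometric, then $\fX(B)\simeq\fX(B_1)\by_{\fX(B_0)}\fX(B_2)$.
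\end{lemma}
\begin{proof}
Both sides are global sections of hypercomplete sheaves on $\Spec B$. We may therefore replace $B$ by a strict localisation $R=R_1\by_{R_0}R_2$, and assume that $R_0\ne0$. Take a chart $U\to\fX$. Given a point of the fibre product, lift its first component to $U(R_1)$. Smoothness gives a compatible lift of the second component to $U(R_2)$, and the two lifts glue. So the comparison map is surjective on $\pi_0$.

The path spaces of $\fX(R)$ are the fibres of $(U\by_{\fX}U)(R)\to(U\by U)(R)$. Hence if the comparison map is $m$-connective for all $\infty$-geometric stacks, it is $(m+1)$-connective for all of them.
\end{proof}

\subsection{Deformations}

A \emph{pointed stack over $A$} will mean an $\infty$-geometric stack $\fH$ over $\Spec A$ with a section $e$. Its loop stacks $\Omega^j\fH$ are again pointed stacks over $A$. For an $A$-algebra $R$ we write $\fH(R)$ for the space of points over $A$, and $\fH(R,J)$ for the fibre of $\fH(R)\to\fH(R/J)$ over $e$.

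\begin{lemma}\label{PE}
Fix $j\ge0$. After an \'etale cover of $\Spec A$, there are pointed charts
\[
P\to\Omega^j\fH,\qquad E\to P\by_{\Omega^j\fH}\Spec A.
\]
For a test ring $R$ over this cover and a proper ideal $J$, the map $P(R,J)\to\pi_j\fH(R,J)$ is surjective, and the preimage of the base point is the image of $E(R,J)$.
\end{lemma}
\begin{proof}
The base points lift to charts \'etale locally. The other assertions are Definition \ref{smoothdef}, applied to the two charts.
\end{proof}

Let $\fF$ be $\infty$-geometric over $\Spec B$, pointed by $s\in\fF(B)$. For a finite $B$-module $N$, let $\sT_s(N)$ be the sheaf $C\mapsto\fF(C\oplus(N\ten_B C),N\ten_B C)$ on $\Sm_B$, where $C\oplus(N\ten_BC)$ is the trivial square-zero extension.

\begin{lemma}\label{deform}
\begin{enumerate}
\item $\sT_s(N)$ takes values in grouplike $E_\infty$-spaces, whose homotopy groups are naturally $C$-modules. Its homotopy sheaves are coherent.
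\item Let $B'\to B$ be a surjection of finitely generated algebras with square-zero kernel $N$, and let $\fF$ be $\infty$-geometric over $B'$. Then the lifts of $s\in\fF(B)$ to $B'$ form a pseudo-torsor under $\sT_s(N)$.
\item If moreover $\fF$ is smooth over $B'$ and $B'$ is a $k'$-algebra, then $s$ lifts to $\fF(B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{glue}, the functor sending a square-zero extension of $B$ to the space of lifts of $s$ preserves finite products. Among the square-zero extensions which are $B'$-algebras, $B\oplus N$ is a $B$-module object and $B'$ is a pseudo-torsor under it. The same holds after smooth base change. This gives (2) and the first part of (1).

With the notation of Lemma \ref{PE}, the map $\Hom(e^*\Omega_P,N)\to\pi_j\sT_s(N)$ is natural in $N$, hence linear. So $\pi_j\sT_s(N)$ is \'etale locally the cokernel of $\Hom(e^*\Omega_E,N)\to\Hom(e^*\Omega_P,N)$, and is coherent.

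In (3), smoothness makes the pseudo-torsor a torsor. The Postnikov obstructions to trivialising it lie in the groups $\rH^{j+1}(\Spec B,\pi_j\sT_s(N))$, which vanish.
\end{proof}

In particular, a pointed stack $\fH$ over $B'$ has $\fH(-,N)\simeq\sT_e(N)$, using the base point to trivialise the pseudo-torsor.

\begin{lemma}\label{divisible}
Let $\fH$ be a pointed stack over $A$. For every test ring $R$ over $A$, proper ideal $J$ and $j\ge2$, the group $\pi_j\fH(R,J)$ is a $\Q$-vector space.
\end{lemma}
\begin{proof}
Let $\fK$ be the fibre of the $m$th power map on $\Omega\fH$, for $m\ge1$. It suffices to show that $\fK(R,J)$ is contractible. When $J^2=0$ this follows from Lemma \ref{deform} by passage to a filtered colimit, because $m$ is invertible.

Now take $P$ and $E$ as in Lemma \ref{PE} for $\Omega^i\fK$. The square-zero case says that a null-homotopy of a point of $\Omega^i\fK$ extends across any square-zero extension of test rings. Thus $E\to P$ satisfies the infinitesimal lifting criterion, and is smooth. It follows that $E(R,J)\to P(R,J)$ is surjective for every proper $J$, so $\pi_i\fK(R,J)$ is trivial.
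\end{proof}

\subsection{Homotopy groups}

\begin{lemma}\label{generic}
Let $A$ be a finitely generated domain, and $\fG$ an $\infty$-geometric group stack over $A$. After inverting a non-zero element of $A$, the sheaf $\pi_0\fG$ is a smooth group scheme $H$ of finite type, and both $\fG\to H$ and $\fG\to\fG\by_H\fG$ are smooth.
\end{lemma}
\begin{proof}
Take charts $P\to\fG$, $E\to\fR:=P\by_{\fG}P$ and $Q\to\Omega\fG$. We may assume that $Q$ is flat over $A$. Put $D=E\by_{P\by_AP}E$. There is a smooth surjection
\[
D\to E\by_{P\by_AP}\fR\simeq E\by_A\Omega\fG.
\]
A chart of its pullback to $E\by_AQ$ is smooth and surjective over $D$, and flat over $E$. Hence $D\rightrightarrows E$ is a flat equivalence relation. By Artin's theorem on flat quotients \cite[Tag 04S6]{Sta}, the fppf image $\bar E$ of $E$ in $P\by_AP$ is an algebraic space, and $E\to\bar E$ is faithfully flat. As $E\to P$ is smooth, so is $\bar E\to P$.

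The quotient $H=P/\bar E$ is the fppf sheafification of $\pi_0\fG$, so it is a quasi-separated group space of finite type. Its generic fibre is a scheme, and is smooth by Cartier's theorem. After shrinking, $H$ is a smooth group scheme. Since $P\to H$ is smooth, $\fG$ is smooth over $H$ and over $A$.

Applying this conclusion to $\Omega\fG$, we may assume that $Q$ is smooth over $A$. Then $D\to E$ is smooth, and hence so is $E\to\bar E=P\by_HP$. This shows that $H=\pi_0\fG$ as \'etale sheaves, and that $\fR\to P\by_HP$ is smooth. The latter map is the pullback of $\fG\to\fG\by_H\fG$ along a surjection.
\end{proof}

Let $K$ be an algebraically closed field. Any $x\in\fX(K)$ is defined over a finitely generated subring of $K$. If $\fX$ is $\infty$-geometric, the lemma therefore makes $\pi_j(\fX,x)$ an algebraic group over $K$ for $j\ge1$. The same applies to the geometric fibres of an $\infty$-representable morphism.

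\begin{definition}
An algebraic group is \emph{virtually unipotent} if its identity component is unipotent. An $\infty$-representable morphism is \emph{eventually unipotent} if there is an $n$ such that $\pi_j$ of every geometric fibre, at every base point, is virtually unipotent for all $j\ge n$. We apply the term to a stack by way of its map to $\Spec k$.
\end{definition}

Virtually unipotent groups are closed under subquotients and extensions. By the long exact sequence, eventually unipotent stacks are closed under finite limits, and morphisms between them are eventually unipotent.

\section{Artin $\infty$-hypergroupoids}\label{hgpd}

\begin{definition}
A morphism $X\to Y$ of simplicial stacks is a \emph{fibration} if the maps
\[
X_m\to M_{\Lambda^m_i}X\by_{M_{\Lambda^m_i}Y}Y_m\qquad(m\ge1,\ 0\le i\le m)
\]
are smooth surjections. It is a \emph{hypercover} if the maps $X_m\to M_mX\by_{M_mY}Y_m$ are smooth surjections for all $m\ge0$. A fibration of simplicial affines is called a \emph{relative Artin $\infty$-hypergroupoid}; we omit ``relative'' when $Y=\Spec k$.
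\end{definition}

Hypercovers are fibrations, and they induce equivalences on realisations \cite[Proposition 1.19]{Pri}. Unwinding Definition \ref{smoothdef}, a morphism of simplicial affines is a fibration (resp.\ a hypercover) precisely when
\begin{equation}\label{kan}
X(R)\to X(R/J)\by_{Y(R/J)}Y(R)
\end{equation}
is a Kan fibration (resp.\ a trivial Kan fibration) for all test rings $R$ and all ideals $J$, including $J=R$. So realisation preserves pullbacks along such fibrations, and $X^{\Delta^1}\to X\by X$ is a fibration for every Artin $\infty$-hypergroupoid $X$.

\begin{proposition}\label{realise}
\begin{enumerate}
\item If $X$ is an Artin $\infty$-hypergroupoid, then $|X|$ is $\infty$-geometric and $X_0\to|X|$ is a chart.
\item If $X\to Y$ is a relative Artin $\infty$-hypergroupoid, then $|X|\to|Y|$ is $\infty$-representable. It is an equivalence if and only if $X\to Y$ is a hypercover.
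\end{enumerate}
\end{proposition}
\begin{proof}
(1) The fibres of the Kan fibration $X(R)\to X(R/J)$ are its homotopy fibres, and each of their components has a vertex. Thus $X_0\to|X|$ is a chart.

Now consider the stacks $\fF$ over affines $T$ which become realisations of Artin $\infty$-hypergroupoids $X$ on an \'etale cover of $T$. They have charts. Given $U,V\to\fF$, choose an affine \'etale cover $Q\to U\by_TV$ on which both points lift to $X_0$, over the same point of the cover of $T$. The pullback of $U\by_{\fF}V$ to $Q$ is $|Q\by_{X\by X}X^{\Delta^1}|$. So this class has the property in Definition \ref{geomdef}.

(2) A map $T\to|Y|$ lifts locally to $Y_0$, and then $T\by_{|Y|}|X|\simeq|T\by_YX|$. Apply (1) and Lemma \ref{closure}. If $|X|\simeq|Y|$, then $X(R)\to Y(R)$ is a trivial Kan fibration for each test ring $R$, so the Kan fibrations \eqref{kan} are all trivial.
\end{proof}

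The same proof shows that $|X|$ is $\infty$-geometric if the $X_m$ are only assumed to be separated schemes of finite type.

\begin{lemma}\label{latch}
Let $X$ be an $(r-1)$-truncated simplicial affine. Write $L_rX$ for its $r$th latching object in stacks, and $L$ for its $r$th latching object in affine schemes.
\begin{enumerate}
\item $L$ is of finite type, and $\Map(L,\fM)\simeq\Map(L_rX,\fM)$ for all $\infty$-geometric $\fM$.
\item For every commutative algebraic $k$-group $H$ and all $q$, the map $\rH^q(M_{\Lambda^r_0}X,H)\to\rH^q(L,H)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_{p,i}$ be the partial latching object in level $p$ formed from $s_0,\dots,s_{i-1}$. In either category, $L_{p,0}=\emptyset$ and
\[
L_{p,i+1}=L_{p,i}\sqcup_{L_{p-1,i}}X_{p-1}.
\]
Here $L_{p-1,i}\to L_{p,i}$ is induced by $s_i$, and has a retraction induced by $d_{i+1}$.

We use the following standard fact about a cosimplicial abelian group $A$ (compare \cite[X.4.9]{BK}). The group of compatible tuples $(x_0,\dots,x_{i-1})$ in $A^{p-1}$ is spanned by the images of $\pd^1,\dots,\pd^i$ under $(\sigma^0,\dots,\sigma^{i-1})$. Indeed, if $x_j=0$ for $j<l$, then subtracting the image of $\pd^{l+1}x_l$ makes $x_j=0$ for $j\le l$.

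Applied to the cosimplicial ring of functions, this shows that the maps $L_{p-1,i}\to X_{p-1}$ of affine schemes are closed immersions. The pushouts above are therefore gluings along closed immersions. Such gluings preserve finite type, and (1) follows by induction from Lemma \ref{glue}.

The Mayer--Vietoris sequences of these gluings are split by the retractions. So $\rH^q(L,H)$ is the group of compatible $r$-tuples for the truncated cosimplicial group $\rH^q(X_\bullet,H)$. It is thus spanned by pullbacks along $d_1,\dots,d_r\colon L\to X_{r-1}$, all of which factor through $M_{\Lambda^r_0}X$.
\end{proof}

\section{Lifting along henselian pairs}\label{hensel}

\subsection{Coherence of homotopy sheaves}

\begin{lemma}\label{serre}
Among sheaves of $\Q$-vector spaces on $\Sm_A$, the coherent sheaves are closed under kernels, cokernels and extensions.
\end{lemma}
\begin{proof}
The functor $N\mapsto\underline N$ is exact. A map $\underline A\to\underline N$ is an additive polynomial in $N[t]$, hence is linear. Using presentations, we see that the functor is fully faithful, which deals with kernels and cokernels.

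Since $\rH^1(\bA^1_A,\underline N)=0$, an extension of $\underline A$ by $\underline N$ is given by a symmetric $2$-cocycle in $N[x,y]$. In characteristic zero every such cocycle is a coboundary \cite{Laz}, so the extension splits. Now let $\sE$ be an extension of $\underline N'$ by $\underline N$. A surjection $\underline A^m\to\underline N'$, with kernel $\underline K$, lifts to $\sE$. Then $\sE$ is the cokernel of a map $\underline K\to\underline N\oplus\underline A^m$.
\end{proof}

The next lemma is a form of the Hensel--Tougeron lemma; compare \cite{Elk}.

\begin{lemma}\label{newton}
Let $P,Q$ be pointed affines over $A$, let $f\in A$, and let $u\colon P_f\to Q_f$ be a pointed morphism over $A_f$. For each $a\ge1$ there is a $b\ge1$ with the following properties, for all reduced test rings $R$ over $A$ in which $f$ is not a unit.
\begin{enumerate}
\item $u(P(R,f^bR))\subset Q(R,f^aR)$ inside $Q(R_f)$.
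\item If $u$ is smooth along the base point, then $Q(R,f^bR)\subset u(P(R,f^aR))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $P$ and $Q$ in affine spaces, with coordinates $x=(x_1,\dots,x_p)$ and $y$ vanishing at the base points. As $R$ is reduced, $fR$ injects into $R_f$. So $P(R,f^aR)$ is the set of points of $P(R_f)$ with coordinates in $f^aR$, and similarly for $Q$. Part (1) follows by clearing denominators.

For (2), let $I$ be the ideal of the graph of $u$ in $Q_f\by\bA^p$. By smoothness, $e^*I$ is a direct summand of $\bigoplus A_f\,dx_i$. Choose a complement $K$, regarded as a module of linear forms. Then there are $F_1,\dots,F_p\in I+K$ with
\[
F_i\equiv x_i\pmod{(y)+(x)^2}.
\]
They generate the fibre of the ideal $I+(K)$ along the base point. By Nakayama's lemma, $(1+h)I\subset(F_1,\dots,F_p)$ for some $h\in(x,y)$.

Let $f^c$ clear the denominators of $h$ and the $F_i$. We may assume that $a>c$. Take $b\ge a+c+1$ and $y\in Q(R,f^bR)$, and substitute $x=f^ax'$. The equations $F_i=0$ become $x_i'+fG_i(x')=0$ with $G_i\in R[x']$, and Hensel's lemma solves them in $R$. At the solution $1+h$ is a unit, so $(x,y)$ lies on the graph of $u$.
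\end{proof}

\begin{proposition}\label{coherent}
Let $\fH$ be a pointed stack over $A$, and let $n\ge2$. Assume that $\pi_j$ of each geometric fibre, at the base point, is virtually unipotent for $j\ge n$. Then for every ideal $J\subset A$ and every $j>n$, the sheaf $\sF_j(J)$ on $\Sm_A$ associated to
\[
C\mapsto\pi_j\fH(C,JC)\ten\Q
\]
is coherent.
\end{proposition}
\begin{proof}
Write $\sF_j=\sF_j(A)$, and let $\sQ_j(J)$ be the sheaf associated to $C\mapsto\pi_j\fH(C/JC)\ten\Q$. It is the pushforward of the analogue of $\sF_j$ over $A/J$. By noetherian induction, we may assume it coherent for $J\ne0$ and $j>n$. There are exact sequences
\[
\sF_{j+1}\to\sQ_{j+1}(J)\to\sF_j(J)\to\sF_j\to\sQ_j(J)\to\sF_{j-1}(J).
\]
By Lemma \ref{serre}, it is enough to show that $\sF_j$ is coherent for all $j>n$. If $A$ is not reduced, this follows from Lemma \ref{deform} on taking $J\ne0$ with $J^2=0$.

Suppose that $A$ is reduced and non-zero, and fix $j>n$. Choose $f$ such that $A_f$ is a domain over which Lemma \ref{generic} holds for $\Omega^{j-1}\fH$ and $\Omega^j\fH$. Let $i$ be $j-1$ or $j$, and let $H=\pi_i\fH$ over $A_f$. The generic fibre of $H$ is commutative and virtually unipotent. After shrinking further, there is therefore a finite \'etale surjective homomorphism $H\to\bG_a^m$. It induces
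\[
\lambda\colon\sF_i\to\underline{A_f}^m,
\]
which is an isomorphism wherever $f$ is invertible. We also write $\lambda$ for the composite maps from $\sF_i(f^a)$. Put $\sV_l=\underline{f^lA}^m\subset\underline{A_f}^m$ for $l\ge1$. We claim:
\begin{enumerate}
\item[(i)] given $l$, we have $\lambda\sF_i(f^b)\subset\sV_l$ for $b\gg0$;
\item[(ii)] given $a'$, we have $\sV_l\subset\lambda\sF_i(f^{a'})$ for $l\gg0$;
\item[(iii)] given $a$, the kernel of $\lambda$ on $\sF_i(f^{a'})$ maps to zero in $\sF_i(f^a)$ for $a'\gg0$.
\end{enumerate}
These can be checked on strict localisations of smooth $A$-algebras, which are reduced, and we may assume that $f$ is not a unit there. Take $P$ and $E$ as in Lemma \ref{PE} for $\Omega^i\fH$. On $P$, the map $\lambda$ is given by the composite $u\colon P_f\to H\to\bG_a^m$. Lemma \ref{generic} shows that both $u$ and $E_f\to u^{-1}(0)$ are smooth. Now (i) and (ii) are Lemma \ref{newton} for $u$, and (iii) is Lemma \ref{newton}(2) for $E_f\to u^{-1}(0)$.

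Given $a$, choose $a'$, $l$ and $b\ge a'$ in turn by (iii), (ii) and (i). The transition map then factors as
\begin{equation}\label{factor}
\sF_i(f^b)\to\sV_l\to\sF_i(f^a).
\end{equation}
The induced map $\sV_l\to\sF_i$ is injective, since its composite with $\lambda$ is the inclusion.

Let $\sI_a$ be the image of $\sF_j$ in $\sQ_j(f^a)$, which is also the kernel of $\sQ_j(f^a)\to\sF_{j-1}(f^a)$. Use \eqref{factor} with $i=j-1$, and let $\sK$ be the kernel of the composite $\sQ_j(f^b)\to\sF_{j-1}(f^b)\to\sV_l$. Then $\sK$ is coherent, contains $\sI_b$, and maps into $\sI_a$. As $\sI_b\to\sI_a$ is surjective, $\sI_a$ is the image of $\sK$ in $\sQ_j(f^a)$. So every $\sI_a$ is coherent.

Finally, use \eqref{factor} with $i=j$ and $a=1$. It gives a coherent subsheaf $\sV_l\subset\sF_j$ containing the kernel of $\sF_j\to\sI_b$. Thus $\sF_j$ is an extension of the cokernel of $\sV_l\to\sI_b$ by $\sV_l$, and is coherent.
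\end{proof}

\subsection{Extending sections}

\begin{lemma}\label{torsion}
If $W$ is a smooth affine and $H$ a commutative algebraic $k$-group, then $\rH^q(W,H)$ is torsion for $q\ge2$.
\end{lemma}
\begin{proof}
Traces allow us to extend $k$, and we may then assume that $H$ is finite, $\bG_a$, $\bG_m$ or an abelian variety. The first two cases are clear, and the third is \cite[Proposition 1.4]{Gro}. An abelian variety satisfies $H=\eta_*H$ on the small \'etale site of $W$ by Weil's extension theorem, where $\eta$ is the inclusion of the generic points. The result then follows from the Leray spectral sequence, since higher Galois cohomology is torsion.
\end{proof}

An \emph{\'etale neighbourhood} of a closed subscheme $L\subset W$ will mean an affine \'etale $W$-scheme $W'$ with $W'\by_WL\cong L$. The \emph{zero locus} of a section $\tau$ of a pointed stack over $M$ is the stack of paths from $\tau$ to $e$.

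\begin{theorem}\label{lift}
Let $W$ be an affine over $k'$, and $L\subset W$ a closed subscheme. Take an affine $M$ over $W$, a pointed stack $\fH$ over $M$, and a section $\tau$ of $\Omega^n\fH$ with $n\ge2$. Assume that the zero locus $\fF$ of $\tau$ is smooth over $W$, and that one of the following holds.
\begin{enumerate}
\item[(a)] The groups $\pi_j$ of the geometric fibres of $\fH$, at the base point, are virtually unipotent for $j\ge n$.
\item[(b)] $\fH$ is pulled back from a pointed stack over $k$, the scheme $W$ is smooth, and $\rH^q(W,H)\to\rH^q(L,H)$ is surjective for all $q\ge1$ and all commutative algebraic $k$-groups $H$.
\end{enumerate}
Then every section $s$ of $\fF$ over $L$ extends to an \'etale neighbourhood of $L$.
\end{theorem}
\begin{proof}
Write $W=\Spec B$ and $L=\Spec B/I$, and let hats denote $I$-adic completion.

\emph{Step 1.} We first extend the image of $s$ in $M$ to a section $\mu$ on an \'etale neighbourhood, in such a way that $s$ extends to a lift of $\mu$ locally near $L$.

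By Lemma \ref{deform}(3), $s$ extends to a compatible system $s_t\in\fF(B/I^t)$, whose images give $\hat\mu\in M(\hat B)$. Take a chart $U\to\fF$, and an \'etale $B$-algebra $C$ covering $L$ such that $s$ lifts to $u_1\in U(C/IC)$. Apply Lemma \ref{deform}(3) to the pullbacks of $U\to\fF$ along the $s_t$. This extends $u_1$ to a point of $U(\hat C)$ lying over $\hat\mu$.

The ring $\hat B$ is excellent \cite{KS}, and $\hat C$ is the completion of $D=\hat B\ten_BC$. By approximation for henselian pairs \cite[Tag 0AH5]{Sta}, there are an \'etale $D$-algebra $D'$ with $D'/ID'=C/IC$ and a point $u\in U(D')$ which lies over $\hat\mu$ and reduces to $u_1$.

By Popescu's theorem \cite[Tag 07GC]{Sta}, $\hat B$ is a filtered colimit of smooth $B$-algebras. The data $(\hat\mu,D',u)$ descend to one of these, say $B_1$. The map $B_1\to\hat B\to B/I$ lifts to an \'etale neighbourhood of $L$ \cite[Tag 07M7]{Sta}. Base change along this lift gives $\mu$, together with the required local lifts. We replace $W$ by this neighbourhood.

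\emph{Step 2.} Pull $\fH$ and $\tau$ back along $\mu$. The section $s$ is a null-homotopy of $\tau|_L$, so $(\tau,s)$ is a section $\sigma$ of the pointed sheaf $\sT=\Omega^n\fH(-,I)$ on the small \'etale site of $W$. A null-homotopy of $\sigma$ gives an extension of $s$. By Step 1, $\sigma$ is locally null near $L$, so after shrinking $W$ its image in $\pi_0\sT$ is trivial.

If the image of $\sigma$ in $\tau_{\le j-1}\sT$ is null, then its image in $\tau_{\le j}\sT$ comes from $\rH^j(W,\sA)$, where $\sA=\pi_j\sT=\pi_{n+j}\fH(-,I)$. Only finitely many $j$ need to be considered, since the \'etale neighbourhoods $W'$ have bounded cohomological dimension. It therefore suffices to prove that
\begin{equation}\label{vanish}
\varinjlim_{W'}\rH^j(W',\sA)=0\qquad(j\ge1).
\end{equation}
The kernel and cokernel of $\sA\to\sA\ten\Q$ are torsion sheaves, and Lemma \ref{divisible} shows that they vanish on $L$. Gabber's theorem \cite{Gab} says that a torsion sheaf has the same cohomology on an affine henselian pair as on its closed subscheme. So the colimit \eqref{vanish} is unchanged when $\sA$ is replaced by $\sA\ten\Q$. In case (a), the sheaf $\sA\ten\Q$ is coherent by Proposition \ref{coherent}, which proves \eqref{vanish}.

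In case (b), Lemma \ref{generic} shows that the homotopy sheaves of $\fH$ in positive degrees are smooth algebraic groups. So $\sA$ is the kernel of the surjection $H\to H|_L$, for $H=\pi_{n+j}\fH$. For $j\ge2$, our hypothesis makes $\rH^j(W',\sA)\to\rH^j(W',H)$ injective. By Lemma \ref{torsion} the colimit is then torsion, and it is also a $\Q$-vector space, so it is zero. For $j=1$, an $\sA$-torsor is an $H$-torsor with a section over $L$. Such a torsor is a smooth separated algebraic space of finite type, so the section extends to an \'etale neighbourhood by \cite[Proposition 2.1.4]{BC}.
\end{proof}

\begin{corollary}\label{chart}
Let $W$, $M$, $\fH$ and $\fF$ be as in Theorem \ref{lift}, and let $s\colon L\to\fF$ be any morphism from an affine. Assume (a), or assume (b) for the composite $L\to W$. Then $s$ factors through a chart of $\fF$.
\end{corollary}
\begin{proof}
Write $L=\Spec B$, and regard $s$ as a section of $\fF\by_WL$. The sheaf $\pi_0\sT_s(B)$ is coherent, so it has finitely many global generators. They lift to sections of $\sT_s(B)$, as the higher homotopy sheaves are coherent too. By Lemma \ref{glue}, these sections extend $s$ to a $W$-morphism
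\[
L'=\Spec(B\oplus B^m)\to\fF.
\]
For each geometric point $z\colon\Spec K\to L$, they span the tangent space $\pi_0\fF(K[\epsilon],(\epsilon))$ relative to $W$ at $s(z)$. Indeed, the chart $P$ of Lemma \ref{PE} is here smooth over its base, so its tangent vectors at $z$ are spanned by local sections of $e^*T_P$.

Embed $L'$ in $W\by\bA^p$ over $W$. Since $\rH^q(L',H)=\rH^q(L,H)$ for $q\ge1$, Theorem \ref{lift} applies in either case to the pullback of $\fF$ to $W\by\bA^p$. We obtain an \'etale neighbourhood $W'$ of $L'$ and a $W$-morphism $g\colon W'\to\fF$ extending $s$, which is surjective on relative tangent spaces along $L$.

Take charts $U\to\fF$ and $V\to W'\by_{\fF}U$. Both $U$ and $V$ are smooth over $W$. Let $v$ be a geometric point of $V$ over $L$, and $\xi$ a relative tangent vector of $U$ at the image of $v$. The class of $\xi$ in $\fF$ comes from $W'$, so $\xi$ lifts to $W'\by_{\fF}U$, and then to $V$ at $v$. Thus $V\to U$ is smooth at $v$. Its smooth locus has open image in $W'$, this image contains $L$, and $g$ is smooth on it. Shrink $W'$ to an affine open neighbourhood of $L$ in this image. Then $W'\sqcup U\to\fF$ is the required chart.
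\end{proof}

\section{Hypergroupoids and untruncated stacks}\label{comparison}

\subsection{Constructing resolutions}

In low degrees we use the refinement procedure of \cite[Proposition 4.5]{Pri}.

\begin{lemma}\label{low}
Let $Z$ be a simplicial $\infty$-geometric stack, and $q\ge0$. There is a hypercover $Z'\to Z$ by $\infty$-geometric stacks such that $Z'_i$ is affine for $i<q$, and the relative matching maps are equivalences in levels $\ge q$.
\end{lemma}
\begin{proof}
The case $q=0$ is trivial. Given $Z'$ as in the statement, choose a chart $U\to Z'_q$. Evaluation in level $q$ has a right adjoint $\rho$, with $\rho(U)_i=U^{\Hom([q],[i])}$. Put $Z''=Z'\by_{\rho(Z'_q)}\rho(U)$. The $i$th matching map of $Z''\to Z'$ is a pullback of a power of $U\to Z'_q$, indexed by the surjections $[q]\to[i]$. So $Z''\to Z'$ is a hypercover whose matching maps are equivalences above level $q$. Apply the statement for $q$ again, to obtain $Z'''\to Z''$. Then $Z'''_q\simeq M_qZ'''\by_{M_qZ'}U$ is affine, and $Z'''\to Z$ satisfies the statement for $q+1$.
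\end{proof}

\begin{theorem}\label{resolve}
Let $Y$ be a simplicial affine, and $\fX\to|Y|$ an eventually unipotent $\infty$-representable morphism. Then there is a relative Artin $\infty$-hypergroupoid $X\to Y$ with $|X|\simeq\fX$ over $|Y|$.
\end{theorem}
\begin{proof}
Put $Z_r=\fX\by_{|Y|}Y_r$. Then $|Z|\simeq\fX$, and the relative horn maps of $Z\to Y$ are equivalences because horns are contractible. It is therefore enough to construct a hypercover $X\to Z$ with every $X_r$ affine.

Choose $n\ge2$ such that the groups $\pi_j$ of the geometric fibres are virtually unipotent for $j\ge n$. Apply Lemma \ref{low} with $q=n+1$ to the hypercover $Z\by\rho(\Spec k')$ of $Z$, where $\rho$ is the right adjoint for level $0$. Truncating gives the levels $X_{\le n}$, with $X_0$ defined over $k'$. These levels will not be altered again.

Suppose that $r>n$ and that $X_{<r}\to Z_{<r}$ has been constructed. Set
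\[
\fM=M_rX\by_{M_rZ}Z_r,\qquad M=M_rX\by_{M_rY}Y_r,\qquad W=M_{\Lambda^r_0}X\by_{M_{\Lambda^r_0}Y}Y_r.
\]
We have maps $\fM\to M\to W$. The schemes $M$ and $W$ are affine, and the initial vertex makes them $k'$-schemes. Since $W\simeq M_{\Lambda^r_0}X\by_{M_{\Lambda^r_0}Z}Z_r$, the map $\fM\to W$ is a pullback of the matching map $X_{r-1}\to M_{r-1}X\by_{M_{r-1}Z}Z_{r-1}$. So it is smooth.

The map $\fM\to M$ is a pullback of
\[
\fX\to\fX^{\pd\Delta^r}\by_{|Y|^{\pd\Delta^r}}|Y|.
\]
In other words, $M$ carries a family of maps from $\pd\Delta^r$ to $\fH=\fX\by_{|Y|}M$, and $\fM$ is the stack of extensions to $\Delta^r$. Pointing $\fH$ by the initial vertex turns the family into a section of $\Omega^{r-1}\fH$ with zero locus $\fM$. As $r-1\ge n$, condition (a) of Theorem \ref{lift} holds.

To extend $X_{<r}\to Z_{<r}$ to level $r$ is to factorise the canonical map $L_rX\to\fM$; see \cite[\S A.2.9]{Lur}. By Lemma \ref{latch}(1), this map factors through an affine $L$. By Corollary \ref{chart}, it then factors through a chart $X_r\to\fM$. This is the $r$th relative matching map, so the induction continues.
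\end{proof}

\begin{theorem}\label{classifying}
Let $\fG$ be any $\infty$-geometric group stack over $k$. Then $B\fG$ is the realisation of an Artin $\infty$-hypergroupoid. So is every stack admitting an eventually unipotent $\infty$-representable morphism to $B\fG$; this includes the quotient stack of any action of $\fG$ on an affine.
\end{theorem}
\begin{proof}
By Lemma \ref{generic}, $\fG$ is smooth, so $\Spec k\to B\fG$ is a chart. It follows from Lemma \ref{closure} that $B\fG$ is $\infty$-geometric, and it is smooth over $k$.

Repeat the proof of Theorem \ref{resolve} with $Y=\Spec k$ and $n=2$, starting from the \v{C}ech nerve of $\Spec k'\to B\fG$. Then $X_0\to B\fG$ factors through the base point, so each $\fH$ is pulled back from $k$. The scheme $W=M_{\Lambda^r_0}X$ is smooth over $B\fG$, hence over $k$. Lemma \ref{latch}(2) supplies the rest of condition (b), so Corollary \ref{chart} still applies. The second statement now follows from Theorem \ref{resolve}.
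\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{main}
Let $\mathcal C$ be the category of Artin $\infty$-hypergroupoids with eventually unipotent realisation. Realisation induces an equivalence from the $\infty$-categorical localisation of $\mathcal C$ at the hypercovers to the $\infty$-category $\mathcal D$ of eventually unipotent $\infty$-geometric stacks.
\end{theorem}
\begin{proof}
Call a morphism in $\mathcal C$ a weak equivalence if its realisation is an equivalence. By \S\ref{hgpd} and the closure of $\mathcal D$ under finite limits, $\mathcal C$ is a category of fibrant objects, as it is for finite $n$ in \cite{BG}. Its path objects are the $X^{\Delta^1}$, and its trivial fibrations are the hypercovers by Proposition \ref{realise}. By Brown's factorisation lemma \cite{Bro}, inverting the hypercovers inverts all weak equivalences.

We use the following case of Cisinski's approximation theorem \cite[\S7.6]{Cis}. Let $F$ be a functor from a category of fibrant objects to an $\infty$-category with finite limits, preserving the final object and pullbacks along fibrations. Assume that $F$ inverts exactly the weak equivalences, and that every morphism $D\to F(Y)$ is equivalent over $F(Y)$ to the image of a morphism $X\to Y$. Then $F$ is the localisation at the weak equivalences.

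For realisation, only the last hypothesis remains to be checked. A morphism $\fX\to|Y|$ in $\mathcal D$ is $\infty$-representable and eventually unipotent, so Theorem \ref{resolve} provides $X\to Y$.
\end{proof}

\section{The unipotence condition is necessary}\label{necessity}

In this section $k=\Cx$. Take commutative algebraic groups $H_i$ for $i\ge2$, and put $\fK=\prod_iK(H_i,i)$. Because cohomological dimensions are finite, $\pi_i\fK=H_i$. So $\fK$ is the realisation of the smooth simplicial group scheme given by the Dold--Kan correspondence. It is thus smooth and $\infty$-geometric, and $B\fK\simeq\prod_iK(H_i,i+1)$.

\begin{theorem}\label{sharp}
The following are equivalent.
\begin{enumerate}
\item All but finitely many of the groups $H_i$ are virtually unipotent.
\item For every simplicial affine $Y$, every morphism $\fX\to|Y|$ which is locally a projection with fibre $\fK$ is the realisation of a relative Artin $\infty$-hypergroupoid over $Y$.
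\end{enumerate}
\end{theorem}

Theorem \ref{resolve} shows that (1) implies (2). For the converse, assume that the set $\mathcal I$ of those $i\ge4$ for which $H_i$ is not virtually unipotent is infinite. We exploit the familiar fact that Lemma \ref{torsion} fails for singular schemes.

\subsection{Non-torsion classes}

Let $S=\bA^3$, and for $i\in\mathcal I$ let $D_i\subset S$ be the union of four planes
\[
x_1x_2x_3\left(\tfrac1i-x_1-x_2-x_3\right)=0.
\]
The constant sheaf $\Z$ on $D_i$ is resolved by the constant sheaves on the four planes, six lines and four vertices. One vertex thus determines a class $\gamma_i\in\rH^2(D_i,\Z)$. In singular cohomology, it restricts to a generator on the boundary of the real tetrahedron cut out by the planes.

Choose a countable algebraically closed field $k_0\subset\Cx$ over which all the $H_i$ are defined. For $i\in\mathcal I$, choose points $a_i\in H_i^0(\Cx)$ which are generic and algebraically independent over $k_0$. Let $\beta_i\in\rH^2(D_i,H_i)$ be the image of $\gamma_i$ under the map $\Z\to H_i$ given by $a_i$.

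\begin{lemma}\label{nontorsion}
Let $S'\to S$ be a smooth surjection of affines. For all but finitely many $i\in\mathcal I$, the pullback of $\beta_i$ to $D_i'=D_i\by_SS'$ is not torsion.
\end{lemma}
\begin{proof}
The map $S'\to S$ has an analytic section near the origin. For large $i$ the real tetrahedron therefore lifts to $S'$, and $\gamma_i$ is non-zero in the rational singular cohomology of $D_i'$. Moreover, $S'\to S$ is defined over an algebraically closed field $k_1$ of finite transcendence degree over $k_0$. All but finitely many of the $a_i$ remain generic over $k_1$. Fix $i$ with both properties, and drop it from the notation. The kernel of $\rH^2(-,H^0)\to\rH^2(-,H)$ is torsion, so we may assume that $H$ is connected.

Suppose that $m\beta$ vanishes on $D'$, with $m\ge1$. Spread out over $k_1$ and extend scalars back to $\Cx$. We obtain a smooth connected variety $T$ and a dominant morphism $t\colon T\to H$ such that $m\,t\cup\gamma=0$ in $\rH^2(T\by D',H)$.

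Now pass to the analytic topology, and apply the boundary map of the exponential sequence of $H$. Its kernel is the lattice $\Lambda=\pi_1(H(\Cx))$, which is non-zero because $H$ is not unipotent. We get
\[
m\,t^*\iota\by\gamma=0\in\rH^3(T(\Cx)\by D'(\Cx),\Lambda),
\]
where $\iota\in\rH^1(H(\Cx),\Lambda)$ is the tautological class. As $t$ is dominant, the image of $\pi_1(T(\Cx))$ has finite index in $\Lambda$, so $t^*\iota$ is not torsion. This contradicts the K\"unneth formula.
\end{proof}

\subsection{The counterexample}

Let $W_i$ be the affine obtained by gluing two copies of $S$ along $D_i$. The first copy and the fold map make $W_i$ a pointed $S$-scheme. Let
\[
\alpha_i\in\rH^3(W_i,S;H_i)\cong\rH^3(S,D_i;H_i)
\]
be the boundary of $\beta_i$. Its image in $\rH^3(W_i,H_i)$ is the Mayer--Vietoris boundary of $\beta_i$.

In pointed affine $S$-schemes, form the simplicial object
\[
Y=\bigvee_{i\in\mathcal I}W_i\wedge(\Delta^{i-2}/\pd\Delta^{i-2}).
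\]
Thus $Y_0=S$, and $Y_m$ is obtained by gluing along $S$ one copy of $W_i$ for each surjection $[m]\to[i-2]$. Each $Y_m$ is of finite type. By Mayer--Vietoris, $\RG(Y,S;H)\simeq\prod_i\RG(W_i,S;H)[2-i]$ for any commutative algebraic group $H$. So $\alpha_i$ defines a class $c_i\in\rH^{i+1}(Y,S;H_i)$. Put $c_i=0$ for $i\notin\mathcal I$, and let $\fX$ be the fibre of
\[
(c_i)_i\colon|Y|\to B\fK.
\]
Then $\fX\to|Y|$ is a $\fK$-torsor, so it is $\infty$-representable, smooth and surjective.

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $\fX\to|Y|$ is the realisation of a relative Artin $\infty$-hypergroupoid $X\to Y$. Then $F=X\by_YS$ is an Artin $\infty$-hypergroupoid with realisation $\fX\by_{|Y|}S$. By Proposition \ref{realise}, $S'=F_0$ is smooth and surjective over $S$, and hence every $F_p$ is smooth. Fix $i$ satisfying the conclusion of Lemma \ref{nontorsion} for $S'$. Drop it from the notation, and put $r=i-2$.

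Regard $W$ as the non-degenerate copy of $W_i$ in $Y_r$. Let $V$ be the scheme of $r$-simplices of $X$ which lie over $W$, and whose horn $\Lambda^r_0$ is constant at a point of $S'$. The map $V\to W\by_SS'$ is a pullback of a relative horn map, so it is smooth. Therefore $V$ is obtained by gluing two smooth affines $V_1,V_2$ along the preimage $V_0$ of $D'$. The totally degenerate simplices give a section over $S'$, and in particular a section $D'\to V_0$.

The universal simplex is a map of pairs $(\Delta^r\by V,\pd\Delta^r\by V)\to(X,F)$. It pulls $c$ back to $\alpha|_V$, under the identification
\[
\rH^{r+3}(\Delta^r\by V,\pd\Delta^r\by V;H)\cong\rH^3(V,H).
\]
Since $c$ vanishes in $\rH^{r+3}(X,H)$, its image in $\rH^{r+3}(X,F;H)$ is the boundary of some $\theta\in\rH^{r+2}(F,H)$. By Lemma \ref{torsion}, a non-zero multiple of $\theta$ comes from $\Tot\tau_{\le1}\RG(F_\bullet,H)$. The pullback of this multiple to $\pd\Delta^r\by V$ then comes from the complex
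\[
C^\bullet(\pd\Delta^r)\ten\tau_{\le1}\RG(V,H),
\]
which has no cohomology above degree $r$. Hence $\alpha|_V$ is torsion.

Finally, consider the exact sequence
\[
\rH^2(V_1,H)\oplus\rH^2(V_2,H)\to\rH^2(V_0,H)\to\rH^3(V,H).
\]
The first term is torsion by Lemma \ref{torsion}, and $\beta|_{V_0}$ maps to $\alpha|_V$. So $\beta|_{V_0}$ is torsion, and hence so is $\beta|_{D'}$. This contradicts Lemma \ref{nontorsion}.
\end{proof}

\begin{remark}
Any finite set of the classes $\beta_i$ is killed by a single \'etale cover of $S$, in keeping with \cite[Theorem 4.7]{Pri}. The obstruction is that no one cover kills them all. The argument also uses the failure of $Y$ to be a hypergroupoid, through the singular maps $W_i\to S$. It therefore does not decide whether every $\infty$-geometric stack is the realisation of an Artin $\infty$-hypergroupoid. By Theorems \ref{resolve} and \ref{classifying}, a counterexample would need non-unipotent identity components in infinitely many degrees, and could not be a classifying stack.
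\end{remark}

\end{document}
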